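\documentclass[oneside,reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hc}{\mathcal{H}}

\title[Short proofs for higher discrete homotopy groups]{Short proofs of two theorems on higher discrete homotopy groups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Lutz on the discrete homotopy groups $A_n(G)$ of a graph. The first says that $A_n(G)$ vanishes for $n\geq 2$ when $G$ has no 3- or 4-cycles. The second provides a natural homomorphism from $A_n(G)$ to the discrete cubical homology group $\hc_n(G)$, and infinitely many graphs for which it is surjective and nonzero. Our proof of the second rests on one formula, which turns a based map from $\Z^n$ to $G$ into a based map from $\Z^{n+1}$ to a suspension of $G$. It uses no explicit homology generators, relative homotopy groups or cubical sets.
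\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The discrete homotopy theory of \cite{BKLW} assigns to a graph $G$ a sequence of groups $A_n(G)$, whose elements are represented by maps from the grid $\Z^n$ to $G$. The corresponding homology groups $\hc_n(G)$ were defined in \cite{BCW}. The purpose of this paper is to simplify the proofs of the two main results of Lutz \cite[Theorems 1.1 and 1.2]{Lutz} about these groups. The first is a vanishing theorem.

\begin{thm}[Lutz]
\label{thm:main1}
Let $n\geq 2$. Every graph $G$ without 3-cycles and 4-cycles has trivial $A_n(G)$.
\end{thm}

Lutz lifts a given map to a tree of reduced words, checks that the lift does not depend on a choice of paths, and converts a contraction of the tree into a based homotopy. Lifting also underlies the homological analog of the theorem \cite{BGJW21} and the covering theory of \cite[Section 4]{KM}. We keep this idea and shorten its execution. A recursion along one coordinate involves no choices, and it yields a formula for a null-homotopy that is based from the start.

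The second result compares homotopy with homology.

\begin{thm}[Lutz]
\label{thm:main2}
Let $n\geq 1$. There is a homomorphism $\psi:A_n(G)\to \hc_n(G)$, defined for all graphs $G$ and natural in $G$. For infinitely many finite graphs $G$, the group $\hc_n(G)$ is nonzero and $\psi$ maps onto it.
\end{thm}

\begin{cor}
In every degree $n\geq 1$, some finite graph has nontrivial $A_n$.
\end{cor}

The graphs in question are iterated suspensions, whose homology was found in \cite[Theorem 5.2]{BGJW21} by a Mayer--Vietoris argument. The hard part is surjectivity. Lutz writes down a generator of $\hc_n$ for the $(n-1)$-fold suspension of a pentagon, realizes it as the difference of two explicit maps on an $n$-dimensional grid, and then passes from the pentagon to other graphs. Surjectivity can also be deduced from the discrete Hurewicz theorem of Carranza and Kapulkin \cite{CK24}. That theorem is far more general, but it depends on identifying $A_n(G)$ with a homotopy group of a cubical Kan complex, and the homology computation is still needed.

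We prove instead that surjectivity passes from any graph to its suspension. Given a based map $f:\Z^n\to G$, formula \eqref{eq:F} defines a based map $F$ from $\Z^{n+1}$ to the suspension. To evaluate the Mayer--Vietoris map on $\psi([F])$ one looks at the boundary of a single box, where $F$ is equal to $f$ on one face and constant on the others. This reduces the problem to $n=1$. It also shows that the hypothesis on 3- and 4-cycles in Lutz's precise surjectivity statement \cite[Theorem 5.10]{Lutz} can be dropped.

That suspension commutes with the Hurewicz map is a classical principle. The closest discrete version we know is due to Theriault, Wu, Yau and Zhang \cite[Section 4]{TWYZ}, who work with directed graphs and obtain their suspension homomorphism from the exact sequence of relative homotopy groups. Formula \eqref{eq:F} makes that apparatus unnecessary here. Its nested shells are modeled on Lutz's two-dimensional example \cite[Section 5.3]{Lutz}; the change is that it applies to an arbitrary map $f$, one dimension at a time. Beyond the definitions of the groups, the only fact we assume is the long exact homology sequence of a short exact sequence of chain complexes.

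Section \ref{sec:basic} fixes notation, and Section \ref{sec:tsfree} contains the proof of Theorem \ref{thm:main1}. Suspensions are described in Section \ref{sec:sus}. Section \ref{sec:hur} contains the proof of Theorem \ref{thm:main2}, and Section \ref{sec:final} closes with two remarks.

\section{Basic definitions}
\label{sec:basic}

Graphs are simple, undirected and connected, and may be infinite. The notation $u\simeq v$ means that the vertices $u$ and $v$ are equal or adjacent. A \emph{graph map} is a function on vertices that preserves $\simeq$. Products of graphs are Cartesian products.

We view $\Z$ as an infinite path, with subpaths $[a,b]$ and $I_m=[0,m]$. The standard basis of $\Z^n$ is $e_1,\ldots,e_n$. A \emph{box} in $\Z^n$ is a subgraph $L=[a_1,b_1]\times\cdots\times[a_n,b_n]$ with $a_i<b_i$ for all $i$. Its \emph{faces} are given by the equations $x_i=a_i$ and $x_i=b_i$, and their union is $\partial L$.

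\begin{mydef}
A \emph{homotopy} is a graph map $h:G\times I_m\to G'$ with $m\geq 1$. It joins $h_0$ to $h_m$, where $h_j=h(-,j)$, and these two maps are called \emph{homotopic}. A graph is \emph{contractible} if its identity map is homotopic to a constant map.
\end{mydef}

\begin{mydef}
Choose a base vertex $v_0\in G$ and let $n\geq 1$. A graph map $f:\Z^n\to G$ is \emph{based} if it takes the value $v_0$ at all but finitely many points. A box $L$ \emph{supports} $f$ if $f=v_0$ on $\partial L$ and outside $L$. A homotopy $h$ is \emph{based} if every $h_j$ is based. The group $A_n(G)$ consists of the classes $[f]$ of based maps under based homotopy. To multiply $[f]$ by $[g]$, translate $f$ to be constant on $x_1\geq 0$ and $g$ to be constant on $x_1\leq 0$, and take the map that equals $f$ on $x_1\leq 0$ and $g$ on $x_1\geq 0$.
\end{mydef}

The group axioms are verified in \cite{BKLW}.

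\section{Graphs without triangles or squares}
\label{sec:tsfree}

In this section $G$ has no 3- or 4-cycles. The hypothesis enters only through the following observation.

\begin{lemma}
\label{lem:square}
If $a\simeq b\simeq c$ and $a\simeq d\simeq c$ in $G$, then $a=c$, or $b=d$, or $\{b,d\}=\{a,c\}$.
\end{lemma}

\begin{proof}
Let $a\neq c$. If $a$ and $c$ are adjacent, then $b,d\in\{a,c\}$ because there are no 3-cycles. If not, then $b$ and $d$ are common neighbors of $a$ and $c$, and $b=d$ because there are no 4-cycles.
\end{proof}

A \emph{walk} is a sequence $w=(u_0,\ldots,u_\ell)$ with $u_i\simeq u_{i+1}$ for all $i$. It is \emph{reduced} if $u_i\neq u_{i+1}$ and $u_i\neq u_{i+2}$ for all $i$. If $w$ is reduced and $u\simeq u_\ell$, define a reduced walk ending at $u$ by
\[
w\cdot u=\begin{cases}
w&\mbox{if } u=u_\ell,\\
(u_0,\ldots,u_{\ell-1})&\mbox{if } \ell\geq 1\mbox{ and } u=u_{\ell-1},\\
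(u_0,\ldots,u_\ell,u)&\mbox{otherwise.}
\end{cases}
\]
If $w$ ends at $a$, and $a,b,c,d$ are as in Lemma \ref{lem:square}, then
\begin{equation}
\label{eq:square}
(w\cdot b)\cdot c=(w\cdot d)\cdot c.
\end{equation}
Indeed, both sides are $w$ if $a=c$, they are identical if $b=d$, and both are $w\cdot c$ if $\{b,d\}=\{a,c\}$.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $f:\Z^n\to G$ be a based map supported by $L=\prod_i[a_i,b_i]$. Put $w(x)=(v_0)$ if $x_1<a_1$, and $w(x)=w(x-e_1)\cdot f(x)$ otherwise. Then $w(x)$ is a reduced walk from $v_0$ to $f(x)$. We claim that
\begin{equation}
\label{eq:step}
w(x+e_i)=w(x)\cdot f(x+e_i)\quad\mbox{for all $x$ and $i$.}
\end{equation}
For $i=1$ this is the definition. For $i>1$ we use induction on $x_1$, the case $x_1<a_1$ being trivial. Put $y=x-e_1$. The inductive hypothesis and \eqref{eq:square} give
\begin{align*}
w(x+e_i)&=\bigl(w(y)\cdot f(y+e_i)\bigr)\cdot f(x+e_i)\\
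&=\bigl(w(y)\cdot f(x)\bigr)\cdot f(x+e_i)=w(x)\cdot f(x+e_i).
\end{align*}

By \eqref{eq:step}, $w$ takes equal values at adjacent points outside $L$. The complement of $L$ is connected since $n\geq 2$, so $w(x)=(v_0)$ for all $x\notin L$. Choose $m\geq 1$ bounding the lengths of all the $w(x)$, and define $h$ on $\Z^n\times I_m$ by
\[
h(x,j)=u_{\min(j,\ell)},\quad\mbox{where } w(x)=(u_0,\ldots,u_\ell).
\]
Clearly $h(x,j)\simeq h(x,j+1)$. By \eqref{eq:step}, the walks $w(x)$ and $w(x+e_i)$ are equal or differ by one final vertex, so $h(x,j)\simeq h(x+e_i,j)$. Thus $h$ is a homotopy. It equals $v_0$ when $x\notin L$, so it is based, and it joins the constant map $h_0$ to $h_m=f$.
\end{proof}

\section{Suspensions}
\label{sec:sus}

\begin{mydef}
Let $G$ be any graph and $t\geq 2$. The \emph{suspension} $S_tG$ is the quotient of $G\times I_t$ in which $G\times\{0\}$ becomes one vertex $p$ and $G\times\{t\}$ becomes one vertex $q$. The image of $(v,i)$ is written $v_{(i)}$. We take $q$ as the base vertex.
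\end{mydef}

The distance from $p$ to $q$ is $t$. We will use the induced subgraphs and the graph map
\[
X=S_tG\setminus\{q\},\qquad Y=S_tG\setminus\{p\},\qquad \iota:G\to X\cap Y,\quad \iota(v)=v_{(1)}.
\]

\begin{lemma}
\label{lem:cones}
The graphs $X$ and $Y$ are contractible. The projection $\pi:X\cap Y\to G$, $v_{(i)}\mapsto v$, satisfies $\pi\iota=\mathrm{id}$, and $\iota\pi$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Let $h_j(v_{(i)})=v_{(\min(i,j))}$. The maps $h_0,\ldots,h_{t-1}$ form a homotopy on $X$ from the constant map $p$ to the identity, and $Y$ is isomorphic to $X$. On $X\cap Y$, the maps $h_1,\ldots,h_{t-1}$ join $\iota\pi$ to the identity.
\end{proof}

\section{The discrete Hurewicz map}
\label{sec:hur}

Sections \ref{sec:homology} and \ref{sec:psi} cover standard material from \cite{BCW,BGJW19,Lutz}. We include the proofs, which all come from one identity.

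\subsection{Cubical homology}
\label{sec:homology}

Let $Q_k=\{0,1\}^k\subseteq\Z^k$. A \emph{$k$-cube} of $G$ is a graph map $\sigma:Q_k\to G$. Setting the $i$th coordinate to $0$ or $1$ gives $(k-1)$-cubes $D_i^-\sigma$ and $D_i^+\sigma$, and $\sigma$ is \emph{degenerate} if these coincide for some $i$. The group $C_k(G)$ is the free abelian group on the $k$-cubes modulo the degenerate ones. In particular, constant $k$-cubes are zero for $k\geq 1$. The differential is
\[
\partial\sigma=\sum_{i=1}^k(-1)^i(D_i^-\sigma-D_i^+\sigma).
\]
We augment this complex by $C_{-1}(G)=\Z$, sending each vertex to $1$, and write $\hc_k(G)$ for its homology. The augmentation changes only $\hc_0(G)$, which becomes $0$ since $G$ is connected. The class of a cycle $z$ is written $\overline z$.

Let $L\subseteq\Z^k$ be a box and $g:L\to G$ a graph map. Each unit cube $x+Q_k\subseteq L$ gives a $k$-cube $g^x(y)=g(x+y)$, and we put
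\[
\phi(g)=\sum_{x+Q_k\subseteq L}g^x\in C_k(G).
\]
Let $D_i^-g$ and $D_i^+g$ be the restrictions of $g$ to the faces $x_i=a_i$ and $x_i=b_i$, regarded as boxes in $\Z^{k-1}$. Since $D_i^+(g^x)=D_i^-(g^{x+e_i})$, the interior faces cancel in pairs, and for $k\geq 1$ we get
\begin{equation}
\label{eq:stokes}
\partial\phi(g)=\sum_{i=1}^k(-1)^i\bigl(\phi(D_i^-g)-\phi(D_i^+g)\bigr).
\end{equation}

\begin{lemma}
\label{lem:inv}
Homotopic graph maps induce the same map on homology. In particular, all homology groups of a contractible graph are zero.
\end{lemma}

\begin{proof}
Given a homotopy $h:G\times I_m\to G'$ and a $k$-cube $\sigma$ of $G$, let $P\sigma=\phi(h\circ(\sigma\times\mathrm{id}))$. This is zero when $\sigma$ is degenerate, so it defines $P:C_k(G)\to C_{k+1}(G')$; put $P=0$ on $C_{-1}(G)$. By \eqref{eq:stokes}, $\partial P\sigma=P\partial\sigma+(-1)^{k+1}(h_0\sigma-h_m\sigma)$. Hence $h_0z-h_mz$ is a boundary for every cycle $z$. The second statement follows because a single vertex has zero homology.
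\end{proof}

\subsection{Construction of the map}
\label{sec:psi}

For a based map $f:\Z^n\to G$, let $\phi(f)=\phi(f|_L)$, where $L$ is any box supporting $f$. The choice of $L$ affects only constant cubes, which are zero.

\begin{prop}
\label{prop:psi}
The rule $\psi([f])=\overline{\phi(f)}$ defines a homomorphism $A_n(G)\to\hc_n(G)$, natural with respect to graph maps that preserve base vertices.
\end{prop}

\begin{proof}
Since $f$ is constant on $\partial L$, the chain $\phi(f)$ is a cycle by \eqref{eq:stokes}. If $h$ is a based homotopy and $L$ supports every $h_j$, then \eqref{eq:stokes} gives $\partial\phi(h|_{L\times I_m})=\pm(\phi(h_0)-\phi(h_m))$. So $\psi$ is well defined. The nonconstant cubes of the map representing $[f]\cdot[g]$ are those of $f$ together with those of $g$, so $\psi$ is a homomorphism. It is natural because $(\alpha\circ f)^x=\alpha\circ f^x$ for every graph map $\alpha$.
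\end{proof}

\begin{remark}
The image of $\psi$ does not depend on the base vertex. Let $L$ support $f$ and let $u$ be adjacent to $v_0$. Changing $f$ to $u$ outside $L$ gives a map $f'$ based at $u$. Then $\phi(f')-\phi(f)$ is a cycle in the contractible subgraph formed by the edge $uv_0$, so it is a boundary.
\end{remark}

\subsection{Surjectivity for iterated suspensions}

We use the same graphs as \cite{BGJW21,Lutz}, but allow any starting graph.

\begin{thm}
\label{thm:surj}
Let $G_1$ be any graph, and let $G_{n+1}=S_{n+3}G_n$. The following hold for all $n\geq 1$.
\begin{enumerate}[(i)]
\item $\hc_k(G_n)=0$ for $0\leq k<n$, and $\hc_n(G_n)\cong\hc_1(G_1)$.
\item $\psi:A_k(G_n)\to\hc_k(G_n)$ is surjective for $1\leq k\leq n$.
\item If $G_1$ has a cycle, but none of length 3 or 4, then $\hc_n(G_n)$ and $A_n(G_n)$ are infinite.
\end{enumerate}
\end{thm}

The proof is by induction on $n$. We begin with the base case, whose first half is contained in \cite[Theorem 4.1]{BCW}.

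\begin{lemma}
\label{lem:base}
For every graph $G$, the map $\psi:A_1(G)\to\hc_1(G)$ is surjective. If $G$ has a cycle, but none of length 3 or 4, then $\hc_1(G)$ is infinite.
\end{lemma}

\begin{proof}
Write 1-cubes as pairs $(u,v)$, and for a walk $W$ let $\phi(W)$ be the sum of its steps. A closed walk at $v_0$ extends to a based map $\Z\to G$. For each vertex $u$, choose walks $W_u$ from $v_0$ to $u$ and $W_u'$ from $u$ to $v_0$. Then
\[
\lambda(u,v)=\phi(W_u)+(u,v)-\phi(W_v)
\]
is the difference of the values of $\phi$ on the closed walks $W_u(u,v)W_v'$ and $W_vW_v'$. So its class is in the image of $\psi$. If $z=\sum m_{uv}(u,v)$ has $\partial z=0$, then the terms $\phi(W_u)$ cancel in $\sum m_{uv}\lambda(u,v)$, leaving $z$. Hence $\psi$ is surjective.

For the second statement, let $uv$ be an edge on a cycle of $G$. Define $\omega:C_1(G)\to\Z$ by $\omega(u,v)=1$, $\omega(v,u)=-1$, and $\omega=0$ on all other 1-cubes. The boundary of a 2-cube has the form $(a,b)+(b,c)-(a,d)-(d,c)$, and $\omega$ vanishes on it in each case of Lemma \ref{lem:square}. Thus $\omega$ is defined on $\hc_1(G)$, and it takes the value $\pm1$ on the chosen cycle.
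\end{proof}

Next comes the Mayer--Vietoris argument of \cite[Theorem 5.2]{BGJW21}. The notation $X$, $Y$, $\iota$ is that of Section \ref{sec:sus}.

\begin{lemma}
\label{lem:mv}
If $n\geq 0$ and $t\geq n+3$, there are isomorphisms
\[
\hc_{n+1}(S_tG)\xrightarrow{\ \delta\ }\hc_n(X\cap Y)\xleftarrow{\ \iota_*\ }\hc_n(G),
\]
where $\delta(\overline{c+c'})=\overline{\partial c}$ for a cycle $c+c'$ with $c\in C_{n+1}(X)$ and $c'\in C_{n+1}(Y)$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:cones} and \ref{lem:inv} show that $\iota_*$ is an isomorphism and that $X$ and $Y$ have zero homology. So the connecting maps of the short exact sequence
\[
0\to C_\bullet(X\cap Y)\to C_\bullet(X)\oplus C_\bullet(Y)\to C_\bullet(X)+C_\bullet(Y)\to 0
\]
are isomorphisms, and they are given by the stated formula. A $k$-cube with $k<t$ cannot meet both $p$ and $q$, since $Q_k$ has diameter $k$. Thus $C_\bullet(X)+C_\bullet(Y)$ equals $C_\bullet(S_tG)$ in degrees up to $n+2$, and its homology in degree $n+1$ is $\hc_{n+1}(S_tG)$.
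\end{proof}

The inductive step is the following.

\begin{prop}
\label{prop:key}
Let $n\geq 1$ and $t\geq n+3$. For every based map $f:\Z^n\to G$ there is a based map $F:\Z^{n+1}\to S_tG$ such that
\[
\delta\,\psi([F])=(-1)^n\,\iota_*\psi([f]).
\]
Consequently, if $\psi$ maps onto $\hc_n(G)$, then it maps onto $\hc_{n+1}(S_tG)$.
\end{prop}

Figure \ref{fig:F} shows $F$ in the case where $f$ goes once around a pentagon. The relevant feature is the ring of entries with subscript $1$: its top row is $f$, and the rest is constant.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{*{13}{c}}
a_3&a_3&a_3&a_3&b_3&c_3&d_3&e_3&a_3&a_3&a_3&a_3&a_3\\
a_3&a_2&a_2&a_2&b_2&c_2&d_2&e_2&a_2&a_2&a_2&a_2&a_3\\
a_3&a_2&\mathbf{a_1}&\mathbf{a_1}&\mathbf{b_1}&\mathbf{c_1}&\mathbf{d_1}&\mathbf{e_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&a_2&a_3\\
a_3&a_2&\mathbf{a_1}&p&p&p&p&p&p&p&\mathbf{a_1}&a_2&a_3\\
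a_3&a_2&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&\mathbf{a_1}&a_2&a_3\\
a_3&a_2&a_2&a_2&a_2&a_2&a_2&a_2&a_2&a_2&a_2&a_2&a_3\\
a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3&a_3
\end{array}
\]
\caption{The map $F$ for the pentagon $abcde$ based at $a$, with $r=3$ and $t=4$. Here $a_i$ stands for $a_{(i)}$, and so on. All entries not shown are $q$.}
\label{fig:F}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $\|x\|=\max_i|x_i|$, and choose $r\geq 1$ with $f(x)=v_0$ whenever $\|x\|\geq r$. For $(x,j)\in\Z^n\times\Z$ let
\[
\rho(x,j)=\max(\|x\|-r,\,|j|),\qquad
g(x,j)=\begin{cases}f(x)&\mbox{if }j\geq 1,\\ v_0&\mbox{if }j\leq 0.\end{cases}
\]
The function $\rho$ is nonnegative and varies by at most $1$ on each unit cube. Define
\begin{equation}
\label{eq:F}
F(x,j)=g(x,j)_{(\min(\rho(x,j),\,t))}.
\end{equation}
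Then $F=q$ outside the finite set where $\rho<t$.

To see that $F$ is a graph map, take adjacent points $(x,j)$ and $(x',j')$. If $g=v_0$ at both, then $F(x,j)\simeq F(x',j')$ because $\rho$ changes by at most $1$. Otherwise we may assume that $g(x,j)\neq v_0$, so that $\|x\|<r$ and $j\geq 1$. Both points then lie in the region $[-r,r]^n\times\Z_{\geq 0}$. On this region $F(x,j)=f(x)_{(\min(j,t))}$, which is a graph map.

Now consider the box $R=\{\rho\leq 1\}=[-r-1,r+1]^n\times[-1,1]$, and put $c=\phi(F|_R)$. Since $F$ avoids $q$ on $R$, we have $c\in C_{n+1}(X)$. A unit cube on which $F$ takes the value $p$ contains a point with $\rho=0$, and so lies in $R$. Hence $\phi(F)-c\in C_{n+1}(Y)$, and $\delta\,\psi([F])=\overline{\partial c}$. On $\partial R$ we have $\rho=1$. Therefore $F$ equals $\iota\circ f$ on the face $j=1$, and is constant with value $\iota(v_0)$ on every other face. By \eqref{eq:stokes}, $\partial c=(-1)^n\phi(\iota\circ f)$, which is the required identity. The last assertion follows because $\delta$ and $\iota_*$ are isomorphisms.
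\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Lemma \ref{lem:mv} gives $\hc_{k+1}(G_{n+1})\cong\hc_k(G_n)$ for $0\leq k\leq n$. Since $\hc_0$ always vanishes, (i) follows by induction. Part (ii) follows from (i) when $k<n$. When $k=n$ it follows by induction from Lemma \ref{lem:base} and Proposition \ref{prop:key}. Part (iii) follows from (i), (ii) and Lemma \ref{lem:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The homomorphism is given by Proposition \ref{prop:psi}. Apply Theorem \ref{thm:surj} with $G_1$ a cycle of length $m\geq 5$. For fixed $n$, the graphs $G_n$ are finite and their number of vertices increases strictly with $m$, so they form an infinite family.
\end{proof}

\section{Final remarks}
\label{sec:final}

Formula \eqref{eq:F} induces a function $A_n(G)\to A_{n+1}(S_tG)$. Indeed, increasing $r$ by one moves each value of $F$ to an equal or adjacent vertex, and so does one step of a based homotopy of $f$, provided $r$ is large enough for the whole homotopy. This function is a discrete counterpart of the suspension map in Freudenthal's theorem. The proof above needed neither that it is well defined nor that it respects products.

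Our argument does not address the kernel of $\psi$. For that, and for further computations of the groups $A_n$, the heavier methods of \cite{CK24,CK26,Wille} are available.

\end{document}
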